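# Amplify-and-Forward MIMO Relaying with a Direct Link: Near-Optimal Design, NP-Hardness and Uncomputability

Claude

*Autonomous unpublished manuscript*

**Abstract**

This paper studies a multiple-input multiple-output (MIMO) link assisted by one amplify-and-forward (AF) relay, where the destination also hears the source directly. Each node has $N$ antennas. The objective is to maximize the rate over the source covariance and the relaying matrix, a problem that has been studied since 2007. We determine, up to a constant factor, how accurately it can be solved. We first give a randomized polynomial-time algorithm whose rate is within $5N$ bits of the best linear relaying scheme of any block length, for all channels and all powers. We then show that a gap proportional to $N$ cannot be avoided. For an absolute constant $c>0$, it is NP-hard to approximate the optimal symbol-by-symbol rate within $cN$ bits. If the relay may process blocks of symbols, no algorithm approximates the optimal rate within $cN$ bits, whatever its running time. Hence the linear relaying capacity of the three-node MIMO relay channel has no computable characterization, in contrast to the single-antenna case.

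# I. Introduction

Amplify-and-forward (AF) is the simplest form of cooperation: the relay multiplies its received signal by a matrix and retransmits it. The basic design question is how to choose this matrix. For cooperative cognitive networks, where cognitive base stations relay the primary signal in return for spectrum access, Zheng, Song, Wong and Ottersten [1] answered the question when the primary system sends one stream with a fixed beamformer. The optimal relaying matrices then have rank one, the problem is convex, and fast iterations solve it.

With several streams, the central case is already that of one source, one relay and one destination. Without a direct link, the optimal relaying matrix diagonalizes the two hops [2, 3]. With a direct link, which is present in the model of [1], Tang and Hua [2] gave bounds and left the problem open. Structural results and iterative designs followed, e.g., [4], and the survey [5] lists the joint design as unresolved. A solution through a simplified convex program is reported in [6]. Our results imply that, unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time method can be exact on every channel, even with the source covariance fixed.

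A linear relay can also combine symbols received at different times. The supremum of the resulting rates is the *linear relaying capacity*. El Gamal, Mohseni and Zahedi [7] reduced it to a single-letter formula for single-antenna nodes when the destination receives the source and the relay over orthogonal channels. To our knowledge, no MIMO counterpart has been found. The Shannon capacity of the MIMO relay channel is known within a constant per antenna [8], but this does not determine the linear relaying capacity, which can be arbitrarily smaller.

On the computational side, Wydaeghe [9] recently used the theorem $\mathsf{MIP}^*=\mathsf{RE}$ [10] to prove that the Shannon capacity of Gaussian networks is uncomputable, and found the best order of approximation. Those networks have many nodes and arbitrary codes. We are concerned with three nodes and an explicit log-determinant objective.

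## A. Our Aims and Contributions

Our aim is to find how closely the optimal linear relay can be approached by an algorithm. The contributions are as follows.

- We give a convex program in at most $N^2$ variables whose value determines the linear relaying capacity within a constant per antenna (Theorem 1).
- We round its solution to a symbol-by-symbol relaying matrix that loses at most $5N$ bits, for all channels and powers (Theorem 2).
- We prove that approximating the optimal symbol-by-symbol rate within $cN$ bits is NP-hard (Theorem 3(a)). This settles the complexity of the problem left open in [2].
- We prove that no algorithm approximates the linear relaying capacity within $cN$ bits (Theorem 3(b)). In particular, the formula of [7] has no computable extension to MIMO channels.

The constant $c$ is very small and we have not tried to optimize it. The results concern linear relaying and make no claim about the Shannon capacity.

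The rounding uses ideas of Barvinok [11] and Gurvits [12]. The hardness proof starts, as in [9], from orthogonality constraints among projections. Its new part is to encode any number of such constraints in the design of a single relaying matrix, with a gap that does not shrink with the number of constraints or the block length.

## B. Notations

Boldface letters denote vectors and matrices, and $(\cdot)^\dagger$ is the Hermitian transpose. The Frobenius and trace norms are $\|\cdot\|$ and $\|\cdot\|_1$, and $[\mathbf X,\mathbf Y]=\mathbf X\mathbf Y-\mathbf Y\mathbf X$. Projections are orthogonal. For $n\times n$ matrices, $\tau=\mathsf{tr}/n$ and $\|\cdot\|_\tau=\|\cdot\|/\sqrt n$.

A matrix $\mathbf X$ that does not depend on the block length $n$ stands for $\mathbf X\otimes\mathbf I_n$ when it is combined with matrices that do. For matrices, $O(\cdot)$ refers to the spectral norm. Implied constants depend only on the subscripts shown, and never on $n$ or $N$. Logarithms are natural, rates are in nats unless bits are specified, and $\gamma\approx0.5772$ is Euler's constant.

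# II. Network Model and Problem Formulation

## A. The Relay System

The source, the relay and the destination have $N$ antennas each. Unequal numbers are covered by padding the channels with zeros. We define

| | |
|---|---|
| $\mathbf H_0$ | the channel from the source to the destination; |
| $\mathbf H_1$ | the channel from the source to the relay; |
| $\mathbf H_2$ | the channel from the relay to the destination; |
| $P_S,\ P_R$ | the positive power budgets of the source and the relay. |

In phase I, the source sends a block $\mathbf x\sim\mathcal{CN}(\mathbf 0,\mathbf Q)$ of $n$ vector symbols. In phase II, the relay forwards its observation through an $nN\times nN$ matrix $\mathbf A$. Thus

$$\mathbf y_0=\mathbf H_0\mathbf x+\mathbf z_0,\qquad \mathbf y_1=\mathbf H_1\mathbf x+\mathbf z_1,\qquad \mathbf y_2=\mathbf H_2\mathbf A\mathbf y_1+\mathbf z_2,$$

where the noises are independent and distributed as $\mathcal{CN}(\mathbf 0,\mathbf I)$. The destination observes $\mathbf y_0$ and $\mathbf y_2$.

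This is the primary link of [1] with one cognitive base station and a multi-antenna primary user. If the base station's own beamformers are fixed, the interference they cause can be absorbed in $\mathbf H_2$ by whitening.

## B. Problem Formulation

Let

$$\mathbf T=\mathbf H_2\mathbf A,\qquad \boldsymbol\Theta=\mathbf T^\dagger(\mathbf I+\mathbf T\mathbf T^\dagger)^{-1}\mathbf T=\mathbf I-(\mathbf I+\mathbf T^\dagger\mathbf T)^{-1},\qquad \boldsymbol\Sigma_{\mathbf Q}=\mathbf I+\mathbf H_1\mathbf Q\mathbf H_1^\dagger .$$

The mutual information per block is

$$\mathcal I(\mathbf Q,\mathbf A)=\log\det\left(\mathbf I+\mathbf Q(\mathbf H_0^\dagger\mathbf H_0+\mathbf H_1^\dagger\boldsymbol\Theta\mathbf H_1)\right),\tag{1}$$

and the design problem is

$$R_n=\max_{\mathbf Q\succeq\mathbf 0,\ \mathbf A}\ \frac1n\,\mathcal I(\mathbf Q,\mathbf A)\quad\text{s.t.}\quad \mathsf{tr}\,\mathbf Q\le nP_S,\quad \mathsf{tr}(\mathbf A\boldsymbol\Sigma_{\mathbf Q}\mathbf A^\dagger)\le nP_R.\tag{2}$$

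We omit the half-duplex factor $1/2$. The feasible set is compact, so the maximum exists. The usual AF design problem is $n=1$, and the linear relaying capacity is $R_\infty=\sup_nR_n$.

# III. Structure of the Problem and a Convex Reformulation

## A. The Source Covariance

A larger source covariance also makes relaying more expensive. The next lemma shows that the relay can always compensate.

**Lemma 1** *If $\mathbf Q'\succeq\mathbf Q$, then for every $\mathbf A$ there is an $\mathbf A'$ such that $(\mathbf Q',\mathbf A')$ has at least the rate, and at most the relay power, of $(\mathbf Q,\mathbf A)$. Consequently, fixing $\mathbf Q=p\mathbf I$ with $p=P_S/N$ reduces $R_n$ by at most $N\log2$.*

*Proof:* The matrices $\mathbf W=\mathbf T\boldsymbol\Sigma_{\mathbf Q}\mathbf T^\dagger$ and $\mathbf W'=\mathbf T\boldsymbol\Sigma_{\mathbf Q'}\mathbf T^\dagger\succeq\mathbf W$ both have the same range as $\mathbf T$. Taking inverses on this range, put $\mathbf T'=\mathbf W^{1/2}\mathbf W'^{-1/2}\mathbf T$. Then

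$$\mathbf T'^\dagger\mathbf T'\preceq\mathbf T^\dagger\mathbf T,\qquad \mathbf T'\boldsymbol\Sigma_{\mathbf Q'}\mathbf T'^\dagger=\mathbf W .$$

Let $\mathbf A'=\mathbf H_2^+\mathbf T'$, where $\mathbf H_2^+$ is the pseudo-inverse. Then $\mathbf H_2\mathbf A'=\mathbf T'$, and the relay power is $\mathsf{tr}(\mathbf H_2^+\mathbf W\mathbf H_2^{+\dagger})\le\mathsf{tr}(\mathbf A\boldsymbol\Sigma_{\mathbf Q}\mathbf A^\dagger)$. By the chain rule,

$$\mathcal I(\mathbf Q,\mathbf A)=\log\det(\mathbf I+\mathbf W)-\log\det(\mathbf I+\mathbf T^\dagger\mathbf T)+\log\det\left(\mathbf I+\mathbf H_0(\mathbf Q^{-1}+\mathbf H_1^\dagger\boldsymbol\Theta\mathbf H_1)^{-1}\mathbf H_0^\dagger\right),$$

where singular $\mathbf Q$ is treated by continuity. The first term is unchanged by the replacement. The other two do not decrease, because $\mathbf T^\dagger\mathbf T$ and $\boldsymbol\Theta$ decrease while $\mathbf Q$ increases.

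For the second claim, take $\mathbf Q'=\mathbf Q+p\mathbf I$, and then replace $\mathbf Q'$ by $p\mathbf I$ while keeping $\mathbf A'$. This does not increase the relay power. For any $\mathbf K\succeq\mathbf 0$,

$$\det(\mathbf I+\mathbf Q'\mathbf K)\le\det\mathbf Q'\det(p^{-1}\mathbf I+\mathbf K)=\det(\mathbf I+\mathbf Q/p)\det(\mathbf I+p\mathbf K).$$

Finally, $\det(\mathbf I+\mathbf Q/p)\le2^{nN}$ since $\mathsf{tr}\,\mathbf Q\le nNp$. □

## B. The Convex Program

Define

$$\boldsymbol\Sigma=\mathbf I+p\mathbf H_1\mathbf H_1^\dagger,\qquad \mathbf J=\mathbf H_1(p^{-1}\mathbf I+\mathbf H_0^\dagger\mathbf H_0)^{-1}\mathbf H_1^\dagger,\qquad I_0=\log\det(\mathbf I+p\mathbf H_0^\dagger\mathbf H_0).$$

Then (1) gives

$$\mathcal I(p\mathbf I,\mathbf A)-nI_0=\log\det(\mathbf I+\boldsymbol\Theta\mathbf J)=\log\frac{\det(\mathbf I+\mathbf T\mathbf T^\dagger+\mathbf T\mathbf J\mathbf T^\dagger)}{\det(\mathbf I+\mathbf T\mathbf T^\dagger)}.\tag{3}$$

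Unitary changes of basis at the relay input, the relay output and the destination do not affect (2). In this section and the next we therefore assume

$$\boldsymbol\Sigma=\mathsf{diag}(\sigma_1,\dots,\sigma_N),\qquad \mathbf H_2=\mathsf{diag}(\sqrt{g_1},\dots,\sqrt{g_L},0,\dots,0),\quad g_i>0 .$$

Let $\mathcal X$ be the polytope of nonnegative $L\times N$ arrays $x$ with

$$\sum_jx_{ij}\le1,\ \forall i,\qquad \sum_{i,j}\frac{\sigma_j}{g_i}x_{ij}\le P_R .\tag{4}$$

With $\mathbf X_i=\mathsf{diag}(x_{i1},\dots,x_{iN})$, define

$$\Psi(x)=\inf_{t_1,\dots,t_L>0}\Big\{\log\det\Big(\mathbf I+\mathbf J\sum_it_i\mathbf X_i\Big)+\sum_i(t_i-1-\log t_i)\Big\},\qquad V=I_0+\max_{x\in\mathcal X}\Psi(x).\tag{5}$$

As an infimum of concave functions, $\Psi$ is concave. Hence (5) is a convex program.

**Theorem 1** *For every channel and all powers,*

$$V-(\gamma+\log2+1/e)N\ \le\ R_1\ \le\ R_\infty\ \le\ V+(1+\log2)N .$$

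*Proof:* The lower bound follows from (7) in Section IV. For the upper bound, by Lemma 1 and (3), it suffices to show that every $\mathbf A$ that is feasible with $\mathbf Q=p\mathbf I$ satisfies $\frac1n\log\det(\mathbf I+\boldsymbol\Theta\mathbf J)\le\Psi(x)+N$ for some $x\in\mathcal X$.

Keep only the first $L$ block rows of $\mathbf T$, the others being zero. Put $\mathbf T_0=(\mathbf I+\mathbf T\mathbf T^\dagger)^{-1/2}\mathbf T$. Each ordered eigenvalue of $\mathbf T_0\boldsymbol\Sigma\mathbf T_0^\dagger$ is at most the corresponding eigenvalue of $\mathbf T\boldsymbol\Sigma\mathbf T^\dagger$. So there is a unitary $\mathbf U$ for which $\tilde{\mathbf T}=\mathbf U\mathbf T_0$ satisfies

$$\tilde{\mathbf T}\boldsymbol\Sigma\tilde{\mathbf T}^\dagger\preceq\mathbf T\boldsymbol\Sigma\mathbf T^\dagger,\qquad \tilde{\mathbf T}^\dagger\tilde{\mathbf T}=\boldsymbol\Theta\preceq\mathbf I .$$

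Split $\tilde{\mathbf T}$ into $n\times n$ blocks and put $x_{ij}=\|\tilde{\mathbf T}_{ij}\|_\tau^2$. Since $\tilde{\mathbf T}$ is a contraction, the row sums of $x$ are at most one. With $\mathbf G=\mathsf{diag}(g_1,\dots,g_L)$,

$$n\sum_{i,j}\frac{\sigma_j}{g_i}x_{ij}=\mathsf{tr}(\mathbf G^{-1}\tilde{\mathbf T}\boldsymbol\Sigma\tilde{\mathbf T}^\dagger)\le\mathsf{tr}(\mathbf A\boldsymbol\Sigma\mathbf A^\dagger)\le nP_R .$$

Thus $x\in\mathcal X$.

Fix $t_i>0$ and let $\mathbf D=\sum_it_i\mathbf X_i=\mathsf{diag}(d_1,\dots,d_N)$. Write $\tilde{\mathbf T}=\hat{\mathbf T}\mathbf D^{1/2}$, where the block columns of $\hat{\mathbf T}$ with $d_j=0$ are zero. For positive semidefinite matrices,

$$\det(\mathbf I+\mathbf X\mathbf Y)\le\det(\mathbf I+\mathbf X(\mathbf I+\mathbf Y))\le\det(\mathbf I+\mathbf X)\det(\mathbf I+\mathbf Y).$$

Apply this to $\hat{\mathbf T}^\dagger\hat{\mathbf T}$ and $\mathbf D^{1/2}\mathbf J\mathbf D^{1/2}$, and bound $\det(\mathbf I+\hat{\mathbf T}\hat{\mathbf T}^\dagger)$ by the inequalities of Hadamard and Jensen. This gives

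$$\frac1n\log\det(\mathbf I+\boldsymbol\Theta\mathbf J)\le\log\det(\mathbf I+\mathbf J\mathbf D)+\sum_i\log(1+s_i),\qquad s_i=\sum_{j:\,d_j>0}\frac{x_{ij}}{d_j}.$$

Now $\log(1+s_i)\le t_is_i+t_i-1-\log t_i$ and $\sum_it_is_i\le N$. Taking the infimum over $t$ completes the proof. □

## C. Physical Insights

The matrix $\boldsymbol\Sigma$ measures the power needed to forward a direction. The matrix $\mathbf J$ measures how much of the signal in that direction the destination has not already received. With a direct link the two need not commute. For example, when $L=n=1$, (3) is maximized by a generalized eigenvector of the pair $(\mathbf J,\ \mathbf I+\boldsymbol\Sigma/(g_1P_R))$. In general this is an eigenvector of neither $\mathbf J$ nor $\boldsymbol\Sigma$.

In (4), $x_{ij}$ is the power gain from the $j$-th input mode of the relay to the $i$-th mode of the destination. The first constraint keeps the forwarded noise below the destination's own noise, and the second is the power budget.

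# IV. An Efficient Algorithm

## A. Algorithm 1 Based on (5) and Gaussian Rounding

**Algorithm 1: Near-optimal design for (2).**

Step 1) Set $\mathbf Q=p\mathbf I$ and pass to the bases of Section III-B.

Step 2) Find $x\in\mathcal X$ with $\Psi(x)\ge\max_{\mathcal X}\Psi-N/50$.

Step 3) Draw independent $\xi_{ij}\sim\mathcal{CN}(0,1)$. Set $\mathbf A_{i,j}=\sqrt{x_{ij}/g_i}\,\xi_{ij}$ for $i\le L$, and set the other rows to zero.

Step 4) Let $\alpha=\mathsf{tr}(\mathbf A\boldsymbol\Sigma\mathbf A^\dagger)/P_R$ and divide $\mathbf A$ by $\sqrt{\max(1,\alpha)}$.

Step 5) Perform Steps 3) and 4) $k$ times and return the matrix with the largest rate.

The analysis rests on the following estimate. It combines the arguments of [11] and [12] with an identity from [13]. Closely related inequalities appear in [14].

**Lemma 2** *If $\mathbf T$ is $L\times N$ with independent entries $\mathbf T_{i,j}\sim\mathcal{CN}(0,x_{ij})$, then*

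$$\mathsf E\log\det(\mathbf I+\mathbf T\mathbf J\mathbf T^\dagger)\ge\Psi(x)-\gamma L.\tag{6}$$

*Proof:* See Appendix I. □

**Theorem 2** *Algorithm 1 returns a feasible design with $n=1$. With probability at least $1-0.97^k$, its rate is within $5N$ bits of $R_\infty$.*

*Proof:* Step 4) ensures feasibility. Let $\mathbf T$ consist of the first $L$ rows of $\mathbf H_2\mathbf A$ before scaling. By (3), the rate of one trial is at least

$$I_0+\log\det(\mathbf I+\mathbf T\mathbf J\mathbf T^\dagger)-N\log\max(1,\alpha)-\log\det(\mathbf I+\mathbf T\mathbf T^\dagger).$$

We have $\log\max(1,\alpha)\le\alpha/e$, and $\mathsf E\alpha\le1$ by (4). The row constraints in (4), with the inequalities of Hadamard and Jensen, give $\mathsf E\log\det(\mathbf I+\mathbf T\mathbf T^\dagger)\le N\log2$. Hence, for any $x\in\mathcal X$,

$$\mathsf E\,\mathcal I(p\mathbf I,\mathbf A)\ge I_0+\Psi(x)-(\gamma+\log2+1/e)N.\tag{7}$$

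By the upper bound of Theorem 1, the expected shortfall from $R_\infty$ is at most $(1+\gamma+2\log2+1/e+1/50)N$ nats, which is less than $4.84N$ bits. The shortfall is nonnegative. By Markov's inequality, it exceeds $5N$ bits with probability less than $0.97$. □

## B. Complexity

The determinant in (5) is a polynomial in $t$ with nonnegative coefficients, so the inner objective is convex in $(\log t_i)$. Its minimizer satisfies $1\le1/t_i\le1+\|\mathbf J\|$. On $\mathcal X$, the partial derivatives of the inner objective with respect to $x_{ij}$ are then at most $\|\mathbf J\|$.

Thus $\Psi$ can be evaluated, and maximized to the accuracy of Step 2), by the ellipsoid method [15]. The time is polynomial in $N$ and the bit length of the data. The other steps are standard linear algebra, for which polynomially many bits of precision suffice.

# V. Limits on All Algorithms

## A. NP-Hardness and Uncomputability

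Throughout this section, channel entries have rational real and imaginary parts.

**Theorem 3** *There is an absolute constant $c>0$ such that:*

*(a) It is NP-hard to approximate $R_1$ within an additive error $cN$.*

*(b) No algorithm approximates $R_\infty$ within an additive error $cN$ on all channels.*

*Both statements hold when $P_S=N$, $P_R=4N/3$, $\mathbf H_2$ is a diagonal projection, and all singular values of $\mathbf H_0$ and $\mathbf H_1$ lie between two positive absolute constants. They also hold when $\mathbf Q=\mathbf I$ is imposed in (2).*

The rates of these channels are $O(N)$, so the theorem also excludes some fixed relative error. The proof occupies Sections V-B and V-C.

## B. The Source Problem

A *test system* consists of a finite set of variables and a list of $m$ tests. Each test names two variables $u,v$ and a set $F\subseteq\{1,2,3,4\}^2$ of forbidden pairs.

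An *$n$-dimensional assignment* gives each variable $u$ four $n\times n$ projections $\mathbf p_{u,1},\dots,\mathbf p_{u,4}$ that sum to $\mathbf I$. Its loss on a test is $\sum_{(a,b)\in F}\tau(\mathbf p_{u,a}\mathbf p_{v,b})$. Let $\omega_n$ be the minimum average loss over the tests. For $n=1$ this is the least fraction of violated constraints.

We use two known results. There is an absolute constant $\theta>0$ such that:

**(F1)** It is NP-hard to distinguish $\omega_1=0$ from $\omega_1\ge\theta$. This is the PCP theorem in the form of gap 3-coloring [16].

**(F2)** No algorithm distinguishes $\inf_n\omega_n=0$ from $\inf_n\omega_n\ge\theta$. This consequence of $\mathsf{MIP}^*=\mathsf{RE}$ [10] is proved for 3-coloring by Culf and Mastel [17], and in the present four-answer form in [9, Lemma 6].

## C. The Reduction

The first step turns a test system into a graph of bounded degree. It is the usual expander replacement [18], applied to projections as in [9].

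**Lemma 3** *There are absolute constants $\Delta,c_2>0$ with the following property. From a test system one can construct, in polynomial time, a simple graph $(\mathcal V,\mathcal E)$ with $8m$ vertices and degrees at most $\Delta$. For $n\times n$ projections $(\mathbf p_v)_{v\in\mathcal V}$, put*

$$h(\mathbf p)=2m-\sum_{v}\tau(\mathbf p_v)+4\sum_{uv\in\mathcal E}\tau(\mathbf p_u\mathbf p_v).$$

*Then, for every $n$:*

*(i) every family satisfies $h(\mathbf p)\ge c_2m\omega_n$;*

*(ii) some family satisfies $h(\mathbf p)=4m\omega_n$ and $\sum_v\tau(\mathbf p_v)=2m$.*

*Proof:* See Appendix II. □

The second step encodes the whole graph in two Hermitian matrices $\mathbf B,\mathbf C$ of bounded norm. For a projection $\boldsymbol\Pi$ on $\mathbb C^N\otimes\mathbb C^n$ and an integer $r$, define

$$\Phi(\boldsymbol\Pi)=\mathsf{tr}(\boldsymbol\Pi\mathbf C)-\tfrac12\|[\mathbf B,\boldsymbol\Pi]\|^2,\qquad \Phi^-(\boldsymbol\Pi)=\Phi(\boldsymbol\Pi)-\frac{(\mathsf{tr}\,\boldsymbol\Pi\mathbf B)^2}{rn}.$$

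**Lemma 4** *There is an absolute constant $c_1>0$ with the following property. For every $\nu>0$ there are $\beta,\delta>0$ and a polynomial-time construction that maps a test system to a number $\Omega_*$ and Hermitian $N\times N$ matrices $\mathbf B,\mathbf C$ of spectral norm at most $\beta$. With $r=2N/3$, for every $n$:*

*(i) every projection satisfies $\Phi(\boldsymbol\Pi)\le\delta^2n(\Omega_*-c_1N\omega_n+\nu N)$;*

*(ii) some projection of rank $rn$ satisfies $\Phi^-(\boldsymbol\Pi)\ge\delta^2n(\Omega_*-N\omega_n-\nu N)$.*

*Proof:* See Appendix III. □

The third step shows that a relay whose second hop has rank $r$ must solve this quadratic problem. The range of $\boldsymbol\Pi$ is the subspace that it forwards.

**Lemma 5** *Let $\mathbf B,\mathbf C$ be Hermitian $N\times N$ matrices of spectral norm at most $\beta$, and let $1\le r\le N$. For every rational $\varepsilon>0$ that is small enough in terms of $\beta$, one can construct in polynomial time a number $\rho_0$ and a channel with $P_S=N$, $P_R=2r$ and $\mathbf H_2=\mathsf{diag}(\mathbf I_r,\mathbf 0)$ such that, for every $n$,*

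$$\max_{\boldsymbol\Pi}\Phi^-(\boldsymbol\Pi)-O_\beta(\varepsilon)nN\ \le\ \frac{32n}{\varepsilon^8}(R_n-\rho_0)\ \le\ \max_{\boldsymbol\Pi}\Phi(\boldsymbol\Pi)+O_\beta(\varepsilon)nN .$$

*The maxima are over projections of rank $rn$. The lower bound holds with $\mathbf Q=\mathbf I$, and the singular values of $\varepsilon^3\mathbf H_0$ and $\mathbf H_1$ lie in $[1/2,2]$.*

*Proof:* See Appendix IV. □

In these lemmas, constructing a number that is not rational means computing it to any requested precision.

*Proof of Theorem 3:* Apply Lemma 4 with $\nu=c_1\theta/8$. Then apply Lemma 5 with $\varepsilon$ so small that its error terms are at most $\nu\delta^2nN$. Put $\kappa=\varepsilon^8\delta^2/32$ and $\rho=\rho_0+\kappa\Omega_*$. The numbers $\nu,\beta,\delta,\varepsilon,\kappa$ are absolute constants, and for every $n$,

$$-\omega_n-2\nu\ \le\ \frac{R_n-\rho}{\kappa N}\ \le\ -c_1\omega_n+2\nu .\tag{8}$$

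Let $c=\kappa\nu$. By (8),

$$\omega_1=0\ \Rightarrow\ R_1\ge\rho-2cN,\qquad \omega_1\ge\theta\ \Rightarrow\ R_1\le\rho-6cN.\tag{9}$$

The same implications hold with $\inf_n\omega_n$ and $R_\infty$ in place of $\omega_1$ and $R_1$. An estimate with error $cN$ separates the two cases, so (F1) gives (a) and (F2) gives (b). Both sides of (8) remain valid when $\mathbf Q=\mathbf I$ is imposed. □

## D. Consequences

**Corollary 1** *With $c$ as in Theorem 3:*

*(a) For $n=1$, it is NP-hard to approximate, within a factor $1+c$, the minimum relay power that supports a given rate.*

*(b) For every computable function $f$, there is a channel on which $R_n<R_\infty-cN/2$ for all $n\le f(N)$.*

*(c) No algorithm produces, for every channel, a sequence of upper bounds that converges to $R_\infty$.*

*Proof:* For $t\ge1$, dividing $\mathbf A$ by $\sqrt t$ replaces $\boldsymbol\Theta$ by a matrix $\succeq\boldsymbol\Theta/t$. By (1), multiplying $P_R$ by $t$ therefore raises $R_1$ by at most $N\log t$. Choose a rational target rate in $[\rho-3cN,\rho-2cN]$. In the first case of (9), power $P_R$ suffices. In the second, at least $e^{3c}P_R>(1+c)^2P_R$ is needed. This proves (a).

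For fixed $n$, the number $e^{nR_n}$ is the maximum of a rational function over a compact semialgebraic set. Hence $R_n$ can be computed to any accuracy. If (b) failed, computing $\max_{n\le f(N)}R_n$ would contradict Theorem 3(b). If (c) failed, we could generate the upper bounds and the values $R_n$ until two of them were within $cN$, with the same contradiction. □

Part (a) shows that the power minimization solved in [1] becomes intractable when the primary system sends many streams. Part (b) shows that coding across time can gain a constant per antenna, even though the channel is constant and memoryless. Part (c) rules out any convergent computable hierarchy of semidefinite relaxations or dual bounds.

# VI. Conclusion

We studied linear relaying over the three-node MIMO relay channel with a direct link. One convex program followed by Gaussian rounding gives a symbol-by-symbol design within five bits per antenna of every linear scheme. Reducing the gap below a certain positive constant per antenna is NP-hard for symbol-by-symbol relaying and impossible for block relaying. The best guaranteed error is therefore of order $N$ in both problems, under the usual complexity assumptions in the first. The optimal constant per antenna remains open.

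# Appendix I. Proof of Lemma 2

Let $\mathbf a_i$ be the $i$-th row of $\mathbf T$, and put

$$Z=\det(\mathbf I+\mathbf T\mathbf J\mathbf T^\dagger)=\det\Big(\mathbf I+\sum_i\mathbf J^{1/2}\mathbf a_i^\dagger\mathbf a_i\mathbf J^{1/2}\Big).$$

As a function of one row, $Z$ is a positive constant plus a positive semidefinite Hermitian form. This remains true after averaging over any of the other rows.

Divided by its mean, such a function of a Gaussian row is distributed as $w_0+\sum_lw_l|\xi_l|^2$, with $\xi_l\sim\mathcal{CN}(0,1)$ and nonnegative weights summing to one. The logarithm is concave and $\mathsf E\log|\xi_l|^2=-\gamma$, so the expected logarithm of this variable is at least $-\gamma$. Averaging the rows one at a time gives $\mathsf E\log Z\ge\log\mathsf EZ-\gamma L$.

It remains to prove $\log\mathsf EZ\ge\Psi(x)$. Let $q_0(t)=\det(\mathbf I+\sum_it_i\mathbf J^{1/2}\mathbf X_i\mathbf J^{1/2})$, and define

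$$q_i(t_{i+1},\dots,t_L)=(1+\partial/\partial t_i)\,q_{i-1}\big|_{t_i=0},\qquad i=1,\dots,L .$$

By the matrix determinant lemma, $\mathsf E\det(\mathbf M+\mathbf v\mathbf v^\dagger)=(1+\partial/\partial t)\det(\mathbf M+t\,\mathsf E\mathbf v\mathbf v^\dagger)|_{t=0}$ for a fixed matrix $\mathbf M$. Applying this to each row gives $q_L=\mathsf EZ$.

A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. We use three standard facts [19]:

- $\det(\mathbf I+\sum_it_i\mathbf K_i)$ is stable when all $\mathbf K_i\succeq\mathbf 0$.
- The operator $1+\partial/\partial t_i$ preserves stability.
- Fixing a variable at a real value gives a stable polynomial or zero.

Each $q_i$ has nonnegative coefficients and a positive constant term. Hence, for fixed $t_{i+1},\dots,t_L>0$, the polynomial $f(t)=q_{i-1}(t,t_{i+1},\dots,t_L)$ has only negative real roots. It follows that $f(t)\le f(0)e^{st}$ for $t\ge0$, where $s=f'(0)/f(0)$. At $t_i=1/(1+s)$ we obtain

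$$f(t_i)\frac{e^{t_i-1}}{t_i}\le f(0)(1+s)=q_i(t_{i+1},\dots,t_L).$$

Choosing $t_L,\dots,t_1$ in this order yields $q_L\ge q_0(t)\prod_i(e^{t_i-1}/t_i)\ge e^{\Psi(x)}$. □

# Appendix II. Proof of Lemma 3

Each test has two *slots*, one for each of its variables. On the slots of each variable, place an explicit expander of bounded degree. Such graphs exist on every number of vertices [18]. Vectors $\mathbf f_e$ indexed by these slots, with mean $\bar{\mathbf f}$, then satisfy

$$\sum_e\|\mathbf f_e-\bar{\mathbf f}\|^2\le O(1)\sum_{e\sim e'}\|\mathbf f_e-\mathbf f_{e'}\|^2 .\tag{10}$$

The vertices of our graph are the pairs $(e,a)$ of a slot and an answer $a\in\{1,2,3,4\}$. We join $(e,a)$ to $(e',b)$ in three cases:

- $e=e'$ and $a\ne b$;
- $e$ and $e'$ are adjacent in an expander and $a\ne b$;
- $e$ and $e'$ are the first and second slots of a test that forbids $(a,b)$.

The degrees are bounded. Copying an optimal assignment to all slots proves (ii), since only the third kind of edge contributes.

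For (i), note that $\tau(\mathbf p\mathbf p')=\|\mathbf p\mathbf p'\|_\tau^2$ for projections, and

$$\Big\|\mathbf I-\sum_a\mathbf p_{e,a}\Big\|_\tau^2=1-\sum_a\tau(\mathbf p_{e,a})+2\sum_{a<b}\tau(\mathbf p_{e,a}\mathbf p_{e,b}).$$

Writing $h=h(\mathbf p)$, we get

$$\sum_e\Big\|\mathbf I-\sum_a\mathbf p_{e,a}\Big\|_\tau^2+\sum_{uv\in\mathcal E}\|\mathbf p_u\mathbf p_v\|_\tau^2\le h.\tag{11}$$

Fix a slot and omit its index. Round the eigenvalues of $\mathbf X=\sum_aa\,\mathbf p_a$ to the nearest point of $\{1,2,3,4\}$, and let $\mathbf p'_a$ be the resulting spectral projections. They sum to $\mathbf I$, and

$$\|(\mathbf I-\mathbf p'_a)\mathbf p_a\|_\tau\le2\|(\mathbf X-a\mathbf I)\mathbf p_a\|_\tau\le8\sum_{b\ne a}\|\mathbf p_b\mathbf p_a\|_\tau .$$

Moreover,

$$\mathbf p'_a-\mathbf p_a=\mathbf p'_a\Big(\mathbf I-\sum_b\mathbf p_b\Big)+\sum_{b\ne a}\mathbf p'_a(\mathbf I-\mathbf p'_b)\mathbf p_b-(\mathbf I-\mathbf p'_a)\mathbf p_a .$$

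By (11), $\sum_v\|\mathbf p'_v-\mathbf p_v\|_\tau^2=O(h)$. As the degrees are bounded, also $\sum_{uv\in\mathcal E}\|\mathbf p'_u\mathbf p'_v\|_\tau^2=O(h)$.

For two slots adjacent in an expander,

$$\sum_a\|\mathbf p'_{e,a}-\mathbf p'_{e',a}\|_\tau^2=2\sum_{a\ne b}\|\mathbf p'_{e,a}\mathbf p'_{e',b}\|_\tau^2 .$$

Apply (10) to $\mathbf f_e=(\mathbf p'_{e,a})_a$. Assign to each variable the projections of its slot that is nearest to the mean, and copy them to all its slots. The total squared change, in $\|\cdot\|_\tau$, is $O(h)$. The resulting assignment therefore has total loss $O(h)$, so $m\omega_n=O(h)$. □

# Appendix III. Proof of Lemma 4

We use one rounding fact repeatedly. For Hermitian $\mathbf X$ and a projection $\mathbf P$, we have $\|\mathbf X-\mathbf P\|^2=\|\mathbf X\|^2+\mathsf{tr}\,\mathbf P(\mathbf I-2\mathbf X)$. So a spectral projection of $\mathbf X$ is a nearest projection to $\mathbf X$, and it lies within $2\|\mathbf X-\mathbf P\|$ of $\mathbf P$.

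*1) Nine unitaries that separate the vertices.* Take the graph of Lemma 3, with $\mathcal V=\{1,\dots,8m\}$. Let $D=8m+1$ and $\ell=8mD$, and consider the space $\mathbb C^{\mathcal V}\otimes\mathbb C^D\otimes\mathbb C^n$. Call a projection on it *standard* if it has the form $\hat{\mathbf P}=\bigoplus_v\mathbf I_D\otimes\mathbf p_v$.

For odd $D$, Gross and Eisert [20] give explicit $D\times D$ unitaries $\mathbf U_1,\dots,\mathbf U_8$ with

$$\Big\|\frac18\sum_{l=1}^8\mathbf U_l\mathbf X\mathbf U_l^\dagger\Big\|\le\frac{5\sqrt2}{8}\|\mathbf X\|\quad\text{whenever }\mathsf{tr}\,\mathbf X=0.\tag{12}$$

Let them act on the middle factor. Add $\mathbf U_9=\bigoplus_v\mathbf Z^v$, where $\mathbf Z$ is the diagonal matrix of the $D$-th roots of unity.

We claim that if a projection $\mathbf P$ satisfies $\|\mathbf U_l\mathbf P\mathbf U_l^\dagger-\mathbf P\|\le s$ for $l=1,\dots,9$, then it is within $O(s)$ of a standard projection.

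Let $\bar{\mathbf P}$ be the nearest matrix to $\mathbf P$ whose $(u,v)$ blocks have the form $\mathbf I_D\otimes\mathbf X_{uv}$. It is Hermitian and commutes with $\mathbf U_1,\dots,\mathbf U_8$, and $\mathbf P-\bar{\mathbf P}$ is traceless on the middle factor. So (12) gives $\|\mathbf P-\bar{\mathbf P}\|\le s/(1-5\sqrt2/8)$. For $u\ne v$ we have $\mathsf{tr}\,\mathbf Z^{u-v}=0$, and hence

$$2\sum_{u\ne v}\|\mathbf I_D\otimes\mathbf X_{uv}\|^2=\|\mathbf U_9\bar{\mathbf P}\mathbf U_9^\dagger-\bar{\mathbf P}\|^2=O(s^2).$$

Deleting these blocks and rounding proves the claim.

*2) Twelve blocks.* Let $N=12\ell$, and split $\mathbb C^N$ into twelve copies of $\mathbb C^{\mathcal V}\otimes\mathbb C^D$. Introduce twenty *links* $(a,b,\mathbf U)$ between the copies:

$$(1,2,\mathbf I),\qquad(2,3,\mathbf I),\qquad(1,3+l,\mathbf I),\qquad(3,3+l,\mathbf U_l),\qquad l=1,\dots,9 .$$

Let $\Lambda\ge1$ be an integer to be chosen. Let $\mathbf W$ be the adjacency matrix of the graph, tensored with $\mathbf I_D$. Define an anti-Hermitian matrix $\mathbf E$ by its blocks above the diagonal: $\mathbf E_{ab}=\sqrt\Lambda\,\mathbf U$ for each link, and $\mathbf E_{13}=\mathbf W$. All its other blocks on or above the diagonal are zero.

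Let $\mathbf L$ be block diagonal, with $a$-th block $(\Lambda k_a+1_{\{a=1\}})\mathbf I$, where $k_a$ is the number of links at $a$. Both $\mathbf E$ and $\mathbf L$ are $O_\Lambda(1)$. Put

$$\Omega(\boldsymbol\Pi)=\mathsf{tr}(\boldsymbol\Pi\mathbf L)-\|\boldsymbol\Pi\mathbf E\boldsymbol\Pi\|^2,\qquad \Omega_*=20\Lambda\ell+2mD .$$

Consider a block diagonal projection $\boldsymbol\Pi_0=\bigoplus_a\mathbf P_a$. For each link,

$$\|\mathbf P_a+\mathbf U\mathbf P_b\mathbf U^\dagger-\mathbf I\|^2=\ell n-\mathsf{tr}\,\mathbf P_a-\mathsf{tr}\,\mathbf P_b+2\|\mathbf P_a\mathbf U\mathbf P_b\|^2 .$$

Denote the sum of these twenty quantities by $\zeta^2\ell n$, with $\zeta\ge0$. Then

$$\Omega(\boldsymbol\Pi_0)=20\Lambda\ell n-\Lambda\zeta^2\ell n+\mathsf{tr}\,\mathbf P_1-2\|\mathbf P_1\mathbf W\mathbf P_3\|^2.\tag{13}$$

For a standard projection,

$$\mathsf{tr}\,\hat{\mathbf P}-2\|\hat{\mathbf P}\mathbf W\hat{\mathbf P}\|^2=Dn\,(2m-h(\mathbf p)).\tag{14}$$

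The triangle inequality along the links gives $\|\mathbf P_1-\mathbf P_3\|\le2\zeta\sqrt{\ell n}$ and $\|\mathbf U_l\mathbf P_1\mathbf U_l^\dagger-\mathbf P_1\|\le4\zeta\sqrt{\ell n}$. By part 1), $\mathbf P_1$ and $\mathbf P_3$ are within $O(\zeta)\sqrt{\ell n}$ of the same standard projection. Substituting it changes the last two terms of (13) by $O(\zeta)\ell n$.

Since $O(\zeta)-\Lambda\zeta^2\le O(1/\Lambda)$, equation (14) and Lemma 3(i) give

$$\Omega(\boldsymbol\Pi_0)\le n\big(\Omega_*-c_1N\omega_n+O(1/\Lambda)N\big),\qquad c_1=c_2/96.\tag{15}$$

Conversely, form $\hat{\mathbf P}$ from the family in Lemma 3(ii). Let $\boldsymbol\Pi_*$ have blocks $\hat{\mathbf P}$ in positions 1 and 3, and $\mathbf I-\hat{\mathbf P}$ in the other ten. Then $\zeta=0$, and

$$\Omega(\boldsymbol\Pi_*)=n(\Omega_*-4mD\omega_n)\ge n(\Omega_*-N\omega_n).\tag{16}$$

As $\hat{\mathbf P}$ has rank $\ell n/4$, the rank of $\boldsymbol\Pi_*$ is $8\ell n=rn$.

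*3) The two matrices.* For $0<\delta\le1$, define the Hermitian matrices

$$\mathbf B=\bigoplus_{a=1}^{12}\Big(a-\frac{113}{16}\Big)\mathbf I_\ell,\qquad \mathbf C=\delta[\mathbf B,\mathbf E]+\delta^2(\mathbf L+\mathbf E^2).$$

Their spectral norms are at most some $\beta=O_\Lambda(1)$. The shift $113/16$ makes $\mathsf{tr}(\boldsymbol\Pi_*\mathbf B)=0$.

Let $\boldsymbol\Pi$ be any projection, and put

$$\mathbf Y=[\mathbf B,\boldsymbol\Pi],\qquad \mathbf E_{\boldsymbol\Pi}=[[\mathbf E,\boldsymbol\Pi],\boldsymbol\Pi]=\boldsymbol\Pi\mathbf E(\mathbf I-\boldsymbol\Pi)+(\mathbf I-\boldsymbol\Pi)\mathbf E\boldsymbol\Pi .$$

The compressions of $\mathbf Y$ to the range and to the kernel of $\boldsymbol\Pi$ vanish. Hence $\mathsf{tr}(\boldsymbol\Pi[\mathbf B,\mathbf E])=\mathsf{tr}(\mathbf Y^\dagger\mathbf E)=\mathsf{tr}(\mathbf Y^\dagger\mathbf E_{\boldsymbol\Pi})$. Also $\frac12\|\mathbf E_{\boldsymbol\Pi}\|^2=-\mathsf{tr}(\boldsymbol\Pi\mathbf E^2)-\|\boldsymbol\Pi\mathbf E\boldsymbol\Pi\|^2$. Completing the square gives the exact identity

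$$\Phi(\boldsymbol\Pi)=\delta^2\,\Omega(\boldsymbol\Pi)-\tfrac12\big\|[\mathbf B,\boldsymbol\Pi]-\delta\mathbf E_{\boldsymbol\Pi}\big\|^2.\tag{17}$$

*4) The upper bound.* Write the norm in (17) as $z\sqrt{nN}$. Then $\|[\mathbf B,\boldsymbol\Pi]\|\le O_\Lambda(z+\delta)\sqrt{nN}$. Distinct eigenvalues of $\mathbf B$ differ by at least one, so the off-diagonal blocks of $\boldsymbol\Pi$ obey the same bound in total.

By rounding, $\boldsymbol\Pi$ is within $O_\Lambda(z+\delta)\sqrt{nN}$ of a block diagonal projection $\boldsymbol\Pi_0$. On projections, $\Omega$ is Lipschitz with constant $O_\Lambda(\sqrt{nN})$. Therefore

$$\delta^{-2}\Phi(\boldsymbol\Pi)\le\Omega(\boldsymbol\Pi_0)+\Big(O_\Lambda(z+\delta)-\frac{z^2}{2\delta^2}\Big)nN\le\Omega(\boldsymbol\Pi_0)+O_\Lambda(\delta)nN.\tag{18}$$

*5) The lower bound.* The Hermitian matrix $[\mathbf E,\boldsymbol\Pi_*]$ has zero diagonal blocks. Dividing its $(a,b)$ block by $a-b$ gives an anti-Hermitian $\mathbf X=O_\Lambda(1)$ with $[\mathbf B,\mathbf X]=[\mathbf E,\boldsymbol\Pi_*]$. Take

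$$\boldsymbol\Pi=e^{\delta\mathbf X}\boldsymbol\Pi_*e^{-\delta\mathbf X}=\boldsymbol\Pi_*+\delta[\mathbf X,\boldsymbol\Pi_*]+O_\Lambda(\delta^2),$$

which has rank $rn$. Since $\mathbf B$ commutes with $\boldsymbol\Pi_*$,

$$[\mathbf B,\boldsymbol\Pi]=\delta[[\mathbf B,\mathbf X],\boldsymbol\Pi_*]+O_\Lambda(\delta^2)=\delta\mathbf E_{\boldsymbol\Pi}+O_\Lambda(\delta^2),\qquad \mathsf{tr}(\boldsymbol\Pi\mathbf B)=O_\Lambda(\delta^2)nN .$$

By (17),

$$\delta^{-2}\Phi^-(\boldsymbol\Pi)\ge\Omega(\boldsymbol\Pi_*)-O_\Lambda(\delta)nN.\tag{19}$$

Choose $\Lambda$ large and then $\delta$ small, both depending only on $\nu$. Then (15) and (18) prove (i), while (16) and (19) prove (ii). □

# Appendix IV. Proof of Lemma 5

All implied constants in this appendix depend only on $\beta$. Put $\eta=\varepsilon^6$ and $d=nN$.

*1) The channel.* Let

$$\mathbf M_0=\mathbf I+\frac\varepsilon2\mathbf B+\frac{\varepsilon^2}{16}(\mathbf C-\mathbf B^2).$$

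Choose rational matrices $\mathbf H_1$ and $\varepsilon^3\mathbf H_0$ within $\varepsilon^3$, in spectral norm, of $(\mathbf I+2\varepsilon\mathbf B)^{1/2}$ and $\mathbf M_0^{-1/2}(\mathbf I+2\varepsilon\mathbf B)^{1/2}$, respectively. With $\mathbf K_0=\mathbf H_0^\dagger\mathbf H_0$ and $\mathbf M=\eta^{-1}\mathbf H_1\mathbf K_0^{-1}\mathbf H_1^\dagger$, we have

$$\mathbf K_0^{-1}=O(\eta),\qquad \mathbf M=\mathbf M_0+O(\varepsilon^3),\qquad \tfrac12\boldsymbol\Sigma_{\mathbf I}=\mathbf I+\varepsilon\mathbf B+O(\varepsilon^3).\tag{20}$$

Set $c_0=\log\det\mathbf K_0+\mathsf{tr}\,\mathbf K_0^{-1}$, computed in dimension $N$, and $\rho_0=c_0+\eta r/2$.

*2) The optimal source covariance is almost white.* Let $\mathbf K=\mathbf K_0+\mathbf H_1^\dagger\boldsymbol\Theta\mathbf H_1$. By (1),

$$\mathcal I(\mathbf Q,\mathbf A)=n\log\det\mathbf K_0+\log\det(\mathbf I+\eta\boldsymbol\Theta\mathbf M)+\log\det(\mathbf K^{-1}+\mathbf Q).$$

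Since $\mathbf 0\preceq\boldsymbol\Theta\preceq\mathbf I$, we have $\mathbf 0\preceq\mathbf K_0^{-1}-\mathbf K^{-1}=O(\eta^2)$. Expanding the logarithms gives

$$\mathcal I(\mathbf I,\mathbf A)\ge nc_0+\eta\,\mathsf{tr}(\boldsymbol\Theta\mathbf M)-O(\eta^2)d.\tag{21}$$

For an upper bound, put $\mathbf Z=\mathbf K_0^{-1}+\mathbf Q$. Use $\mathsf{tr}\,\mathbf Q\le d$ and $\log z\le2(\sqrt z-1)=z-1-(\sqrt z-1)^2$ to get

$$\mathcal I(\mathbf Q,\mathbf A)\le nc_0+\eta\,\mathsf{tr}(\boldsymbol\Theta\mathbf M)-\|\mathbf Z^{1/2}-\mathbf I\|^2.\tag{22}$$

An optimal pair does at least as well as $(\mathbf I,\mathbf 0)$. So (21) and (22) give $\|\mathbf Z^{1/2}-\mathbf I\|^2=O(\eta)d$ at the optimum. By the Cauchy–Schwarz inequality,

$$\|\mathbf Q-\mathbf I\|_1\le\|\mathbf Z^{1/2}-\mathbf I\|\,\|\mathbf Z^{1/2}+\mathbf I\|+O(\eta)d=O(\varepsilon^3)d.\tag{23}$$

*3) The upper bound.* Take an optimal pair. The matrix $\mathbf T^\dagger\mathbf T$ has rank at most $rn$, so $\mathbf T^\dagger\mathbf T=\sum_{i=1}^{rn}s_i\mathbf u_i\mathbf u_i^\dagger$ with orthonormal $\mathbf u_i$ and $s_i\ge0$. Let $\boldsymbol\Pi=\sum_i\mathbf u_i\mathbf u_i^\dagger$, and put

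$$b_i=\mathbf u_i^\dagger\mathbf B\mathbf u_i,\quad a_i=\mathbf u_i^\dagger(\mathbf C-\mathbf B^2)\mathbf u_i,\quad \mu_i=\mathbf u_i^\dagger\mathbf M\mathbf u_i,\quad w_i=\tfrac12\mathbf u_i^\dagger\boldsymbol\Sigma_{\mathbf Q}\mathbf u_i\ge\tfrac12 .\tag{24}$$

Since $\mathbf T^\dagger\mathbf T\preceq\mathbf A^\dagger\mathbf A$, the relay power constraint implies $\sum_iw_is_i\le rn$. Hence

$$\mathsf{tr}(\boldsymbol\Theta\mathbf M)=\sum_i\frac{\mu_is_i}{1+s_i}\le\frac{rn}4+\sum_i\psi(\mu_i,w_i),$$

where

$$\psi(\mu,w)=\max_{s\ge0}\Big(\frac{\mu s}{1+s}-\frac{ws}4\Big)=\max\Big(\sqrt\mu-\frac{\sqrt w}2,\ 0\Big)^2 .$$

The function $\psi$ is Lipschitz on $[1/2,2]\times[1/2,\infty)$. By (20) and (23),

$$\mu_i=1+\frac{\varepsilon b_i}2+\frac{\varepsilon^2a_i}{16}+O(\varepsilon^3),\qquad \sum_i|w_i-1-\varepsilon b_i|=O(\varepsilon^3)d .$$

The first-order terms in $\varepsilon$ cancel in the difference of square roots:

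$$\sqrt{\mu_i}-\tfrac12\sqrt{1+\varepsilon b_i}=\frac12+\frac{\varepsilon^2}{32}(a_i+b_i^2)+O(\varepsilon^3).$$

It follows that

$$\mathsf{tr}(\boldsymbol\Theta\mathbf M)\le\frac{rn}2+\frac{\varepsilon^2}{32}\sum_i(a_i+b_i^2)+O(\varepsilon^3)d .$$

Finally,

$$\sum_i(a_i+b_i^2)\le\mathsf{tr}\,\boldsymbol\Pi(\mathbf C-\mathbf B^2)+\|\boldsymbol\Pi\mathbf B\boldsymbol\Pi\|^2=\Phi(\boldsymbol\Pi).\tag{25}$$

Together with (22), this proves the upper bound.

*4) The lower bound.* Let $\boldsymbol\Pi$ be any projection of rank $rn$, and take $\mathbf Q=\mathbf I$. Choose an orthonormal basis $(\mathbf u_i)$ of its range that diagonalizes $\boldsymbol\Pi\mathbf B\boldsymbol\Pi$. With the notation (24), equality then holds in (25). Put

$$\bar b=\frac{\mathsf{tr}(\boldsymbol\Pi\mathbf B)}{rn},\qquad s_i=\frac{1+\varepsilon(b_i-\bar b)/2}{w_i},\qquad \mathbf A=\sum_i\sqrt{s_i}\,\mathbf e_i\mathbf u_i^\dagger,$$

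where $(\mathbf e_i)$ is an orthonormal basis of the range of $\mathbf H_2\otimes\mathbf I_n$. The relay power is exactly $2\sum_iw_is_i=2rn$. Since $w_i=1+\varepsilon b_i+O(\varepsilon^3)$, a Taylor expansion gives

$$\frac{\mu_is_i}{1+s_i}=\frac12+\frac\varepsilon8(b_i-\bar b)+\frac{\varepsilon^2}{32}(a_i+b_i^2-\bar b^2)+O(\varepsilon^3).$$

Summing over $i$, we obtain

$$\mathsf{tr}(\boldsymbol\Theta\mathbf M)=\frac{rn}2+\frac{\varepsilon^2}{32}\Phi^-(\boldsymbol\Pi)+O(\varepsilon^3)d .$$

Together with (21), this proves the lower bound. □
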